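\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Tate classes and Hodge--Riemann relations on the Bruhat--Tits strata of Kr\"amer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the algebraic cycles on the Bruhat--Tits strata of Kr\"amer models of unitary Rapoport--Zink spaces. Their rational Chow rings have an explicit basis, are generated by divisors, account for all of the $\ell$-adic cohomology, and satisfy the Hodge--Riemann relations for every invariant polarization. Deligne--Lusztig subvarieties span only the Frobenius-invariant classes. We construct the remaining cycles from nonsplit quadratic forms, and show that they are exactly the classes which special and exceptional divisors cannot detect.
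\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Kudla--Rapoport conjecture identifies intersection numbers of special cycles on Rapoport--Zink spaces with derivatives of local densities. At places of good reduction, Li and Zhang \cite{LZ1,LZ2} control the vertical part of a special cycle by showing that the Tate classes on each Bruhat--Tits stratum are spanned by Deligne--Lusztig subvarieties (see \cite[Theorem 6.3.2]{LZ2}).

For Kr\"amer models at ramified places, He, Li, Shi and Yang \cite{HLSY} proved the conjecture by an argument which bypasses this step. They left open whether the spanning statement holds \cite[\S1.4]{HLSY}. Muller \cite{Mul} then computed the cohomology of the singular strata of \cite{RTW} by Deligne--Lusztig theory. Frobenius has both eigenvalues $q^i$ and $-q^i$ in degree $2i$, so all classes are Tate classes, but subvarieties defined over $\F_q$ cannot span them.

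This paper constructs the missing cycles. It also determines rational equivalence and the signs of the intersection forms.

\subsection{The main theorem}
Let $\kappa=\F_q$ with $q$ odd, and let $k=\bar\kappa$. Let $V$ be a symplectic space of dimension $2m$ over $\kappa$, and let $\Phi$ be the Frobenius of $V_k$. Consider the $k$-varieties
\begin{align*}
S=S_V&=\{U\subset V_k\text{ Lagrangian}:\ \dim (U\cap\Phi U)\ge m-1\},\\
Y=Y_V&=\{(U,U'):\ U\in S,\ U'\subset U\cap\Phi U,\ \dim U'=m-1\}.
\end{align*}
By \cite[\S3]{HLSY}, $Y$ is smooth, projective and irreducible of dimension $m$, and every Bruhat--Tits stratum of type $2m>0$ of a Kr\"amer model is isomorphic to it. The projection $\pi:Y\to S$ is an isomorphism away from the finite set $\Sigma$ of $\kappa$-rational Lagrangians. The fiber $E_U$ over $U\in\Sigma$ is $\mathbb P^{m-1}$. For $m=1$ we have $Y=\mathbb P^1$, so we assume $m\ge2$.

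For an isotropic subspace $I\subset V$ put $V_I=I^\perp/I$ and
\[
S_I=\{U\supset I\}\cong S_{V_I},\qquad Y_I=\{U'\supset I\}\cong Y_{V_I}\quad(\dim I<m).
\]
The \emph{Deligne--Lusztig classes} are the classes of the $Y_I$ and of the linear subspaces of the $E_U$. Let $\lambda=c_1(\cU^\vee)$, where $\cU$ is the tautological bundle of rank $m$. Let $\sigma$ be the ring automorphism $[Z]\mapsto[\Phi(Z)]$ of the rational Chow ring $\CH^*(Y)$, and let $\CH^*(Y)^\pm$ be its $\pm1$-eigenspaces.

\begin{theorem}\label{thm:main}
Let $\ell\nmid q$ be a prime.
\begin{enumerate}
\item The odd cohomology of $Y$ vanishes, and the cycle class maps
\[
\CH^i(Y)\otimes\Q_\ell\longrightarrow H^{2i}(Y,\Q_\ell(i))
\]
are isomorphisms. Rational and numerical equivalence agree. The ring $\CH^*(Y)$ is generated by divisors defined over $\F_{q^2}$.

\item We have $\CH^*(Y)=\CH^*(Y)^+\oplus\CH^*(Y)^-$. The first summand is the span of the Deligne--Lusztig classes, and
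\[
\dim\CH^i(Y)^-=\sum_{1\le r\le m/2}\binom m{2r}_q\binom{m-2r}{i-r}_q\frac{|\GL_{2r}(\kappa)|}{|\mathrm O^-_{2r}(\kappa)|}.
\]
This is positive for all $1\le i\le m-1$.

\item Let $H$ be an ample class in the span of $\lambda$ and the $E_U$; every $\Sp(V)$-invariant ample class is of this form. If $i\le m/2$ and $0\ne\alpha\in\CH^i(Y)$ satisfies $\alpha H^{m-2i+1}=0$, then
\[
(-1)^i\int_Y\alpha^2H^{m-2i}>0.
\]
\end{enumerate}
\end{theorem}

Part (1) contains the Tate conjecture for $Y$. Part (3) is Grothendieck's standard conjecture of Hodge type for $(Y,H)$. An explicit basis is given in Theorem \ref{thm:basis}.

For $m=2$ the variety $Y$ is a blow-up of the Hermitian surface \cite{Rod}, and both conjectures are classical. The closest precedents for (3) are the theorem of Ito \cite{Ito} for the blow-up of projective space along its rational linear subspaces, and the work of Harashita \cite{Har} on Hermitian varieties.

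\subsection{Special cycles}
Let $\cN$ be a Kr\"amer model and $\mathbb V$ its hermitian space of special homomorphisms. It carries special divisors $\cZ(x)$, for $0\ne x\in\mathbb V$, and exceptional divisors \cite[\S2]{HLSY}. Let $\Lambda\subset\mathbb V$ be a vertex lattice of type $2m$. Identify the stratum $\cN_\Lambda$ with $Y_V$, where $V=\Lambda^\sharp/\Lambda$.

\begin{theorem}\label{thm:special}
The restrictions of the special and exceptional divisors to $\cN_\Lambda$ generate the ring $\CH^*(Y)^+$. A class $\Gamma\in\CH^*(Y)$ has degree zero against all products of these divisors if and only if $\Gamma\in\CH^*(Y)^-$. In particular, $\Gamma$ has the same intersection numbers with such products as $\frac12(\Gamma+\sigma\Gamma)$, which is a combination of Deligne--Lusztig classes.
\end{theorem}

So the reduction to Deligne--Lusztig cycles made in \cite{LZ1,LZ2} remains valid at ramified places, although the spanning statement behind it fails.

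\subsection{Strategy and scope}
We replace the Deligne--Lusztig stratification by the stratification according to the position of $U$ relative to one rational Lagrangian $W$. Each piece is an Artin--Schreier cover of an affine space, divided by $\pm1$. Its Chow groups decompose according to quadratic forms on $W$, and a form of even rank $2r$ contributes a single class of codimension $r$ (\S\ref{sec:AS}). This is a cycle-theoretic version of the evaluation of quadratic Gauss sums. Sorting representations of $\Sp(V)$ by quadratic forms in this way is an idea of Howe; see \cite{GH}.

For a fixed form, the intersection pairing is a kernel on the subspaces of the radical, whose sign alternates with the dimension of the intersection (\S\ref{sec:int}). The Hodge--Riemann relations then follow from $q$-binomial inversion (\S\ref{sec:proof}), as in Delsarte's analysis of functions on subspaces \cite{Del}.

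These results concern the special fiber, and they are more modest than the main theorem of \cite{HLSY}. They give no new case of the arithmetic Siegel--Weil formula or of the Beilinson--Bloch conjecture.

\subsection{Notation and terminology}
\begin{itemize}
\item Chow groups have rational coefficients, and a subscript $\C$ denotes complexification. We fix $\C\cong\overline\Q_\ell$, omit Tate twists, and write $H_*$ for Borel--Moore homology.
\item We fix a nontrivial character $\psi:\kappa\to\C^\times$.
\item Subspaces of $V$ are $\kappa$-subspaces. In \S\S\ref{sec:int}--\ref{sec:proof} the letter $x$ denotes a line in $V$ or a generator of it.
\item A quadratic form $Q$ over $\kappa$ of rank $2r$ is \emph{split} if it vanishes on a rational subspace of codimension $r$. The zero form is split.
\end{itemize}

\section{Artin--Schreier charts and cycles}\label{sec:AS}

\subsection{A stratification}
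Fix a Lagrangian $W\subset V$.

\begin{lemma}\label{lem:rational}
For every $U\in S$, the subspace $U\cap W_k$ is defined over $\kappa$.
\end{lemma}
\begin{proof}
We may assume $U\ne\Phi U$. Put $U'=U\cap\Phi U$ and $B=U\cap W_k$. The symplectic form pairs the lines $U/U'$ and $\Phi U/U'$ perfectly. Since $B$ and $\Phi B$ lie in $W_k$, they are orthogonal, so one of them lies in $U'$. If $B\subset U'$, then $B\subset\Phi U\cap W_k=\Phi B$. If $\Phi B\subset U'$, then $\Phi B\subset B$. In both cases $B=\Phi B$.
\end{proof}

Thus $S$ is the disjoint union of the locally closed subsets
\[
S^I=\{U\in S:U\cap W_k=I_k\},\qquad I\subset W,
\]
and the union of those with $\dim I\ge j$ is closed. The piece $S^I$ is the open piece $S^0$ for the pair $(V_I,W/I)$.

Choose a Lagrangian complement $W^*\subset V$ and identify it with the dual of $W$. The Lagrangians transverse to $W$ are the graphs $U_Z$ of symmetric tensors $Z\in\Sym^2W_k$, viewed as maps $W_k^*\to W_k$. We have $U_Z\cap\Phi U_Z\cong\ker(\Phi Z-Z)$. The Lang map $Z\mapsto\Phi Z-Z$ is \'etale, and the cone of tensors of rank at most one is $W_k/\{\pm1\}$. Hence
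\begin{equation}\label{eq:chart}
S^0=T/\{\pm1\},\qquad T=\{(Z,v)\in\Sym^2W_k\times W_k:\ \Phi Z-Z=v\otimes v\},
\end{equation}
where $-1$ acts on $v$. The locus $v=0$ is $S^0\cap\Sigma$. As $W$ varies these charts cover $S$, so $S$ is a rational homology manifold.

The map $v:T\to W_k$ is a finite \'etale torsor under $N=\Sym^2W$. This group is the unipotent radical of the stabilizer of $W$ in $\Sp(V)$. It acts on $S^I$ through $\Sym^2(W/I)$.

A quadratic form $Q$ on $W$ is the same as a linear form on $N$, by the rule $Q(v\otimes v)=Q(v)$. The characters of $N$ are the $\psi\circ Q$. We write $M_Q$ for the corresponding eigenspace in a complex representation $M$ of $N$.

\subsection{Cycles attached to quadratic forms}
\begin{definition}
Let $Q$ have even rank $2r$. Choose a maximal isotropic subspace $L\subset W_k$; it has codimension $r$. On the locus $v\in L$ we have $Q(Z)^q-Q(Z)=Q(v)=0$. This locus is therefore the disjoint union of
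\[
C_{L,c}=\{v\in L,\ Q(Z)=c\}\subset S^0,\qquad c\in\kappa.
\]
Define
\[
z_Q=\sum_{c\in\kappa}\psi(-c)\,[\overline{C_{L,c}}]\in\CH^r(S)_{\C,Q}.
\]
\end{definition}

We have $z_0=[S]$. Using the same $L$ for $Q$ and $-Q$, complex conjugation of coefficients gives $\bar z_Q=z_{-Q}$.

\begin{lemma}\label{lem:gauss}
Let $h$ denote either $\CH_*(-)_\C$ or $H_*(-,\C)$. If $Q$ has odd rank, then $h(S^0)_Q=0$. If $Q$ has even rank, then $h(S^0)_Q=h(T)_Q$ is one-dimensional and is spanned by the restriction of $z_Q$.
\end{lemma}
\begin{proof}
For $Q=0$ we have $h(T)_Q=h(W_k)$, and the claim is clear. For $Q\ne0$ we have $h(T)_Q=h(T_Q)_\psi$, where
\[
T_Q=\{(y,v):y^q-y=Q(v)\}
\]
and $\kappa$ acts by translating $y$. Choose coordinates over $k$ such that
\[
Q=a_1b_1+\dots+a_rb_r+\eta w^2,\qquad \eta\in\{0,1\}.
\]
When $\eta=0$ we can arrange that $L=\{a_1=\dots=a_r=0\}$.

On the locus $a_1=\dots=a_{i-1}=0$, $a_i\ne0$, the equation can be solved for $b_i$. This locus is thus the product of the $y$-line with a variety on which $\kappa$ acts trivially. By homotopy invariance, the $\psi$-part of its $h$ vanishes.

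The remaining closed subset $a_1=\dots=a_r=0$ is the product of an affine space with a variety $B$. Here $B=\kappa$ if $\eta=0$, and $B$ is the curve $y^q-y=w^2$ if $\eta=1$. The localization sequences give a surjection $h(B)_\psi\to h(T_Q)_\psi$, which is bijective in homology and is compatible with $v\mapsto-v$.

If $\eta=1$, the invariants of $-1$ in $h(B)_\psi$ are $h(\mathbb A^1)_\psi=0$. If $\eta=0$, then $h(B)_\psi$ is a line on which $-1$ acts trivially. Its image is spanned by the pullback of $z_Q$. This class is nonzero in homology, hence also in the Chow group.
\end{proof}

\begin{corollary}\label{cor:bound}
The homology of $S$ is spanned by algebraic classes, and $\CH^*(S)_{\C,Q}=0$ if $Q$ has odd rank. Suppose that $Q$ has rank $2r$, and put $R=\rad Q$ and $d=m-2r$.
\begin{enumerate}
\item For all $j$, we have $\dim\CH^{r+j}(S)_{\C,Q}\le\binom dj_q$.
\item The space $\CH^r(S)_{\C,Q}$ is the line spanned by $z_Q$, and it restricts injectively to $S^0\setminus\Sigma$.
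\item If $x\subset W$ is a line not contained in $R$, then $\CH_*(S_x)_{\C,Q}=0$.
\item If $Q$ is split, then $\CH^*(S)_{\C,Q}$ lies in the span of the classes $[S_J]$ with $J\subset V$ isotropic. If $Q$ is nonsplit, then $\sigma z_Q=-z_Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:gauss} to each $S^I$. The character $\psi\circ Q$ occurs for $S^I$ only if $Q$ has even rank and $I\subset\rad Q$. It then contributes one algebraic class, of codimension $r+\dim I$ in $S$. The localization sequences give all assertions except (4). For (2), note also that $r<m$, so removing $\Sigma$ does not change $\CH^r$.

If $Q$ is split, choose $L$ rational. For $v\in L$ and rational $\xi\in L^\perp\subset W^*$, equation \eqref{eq:chart} shows that $Z\xi$ is rational. So $U_Z$ contains a rational isotropic subspace $J$ of dimension $r$. By dimension, every component of $\overline{C_{L,c}}$ is one of the $S_J$. The same argument applies to each $S^I$, which proves the first claim in (4).

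If $Q$ is nonsplit, write $Q=\sum_{i\le r}a_ib_i$, where $a_i,b_i$ are rational for $i<r$ and $a_r,b_r$ are conjugate over $\F_{q^2}$. Take $L=\{a_1=\dots=a_r=0\}$. On the locus $a_1=\dots=a_{r-1}=0$, the divisor of the function $Q(Z)-c$ is $C_{L,c}+C_{\Phi L,c}$. Hence $z_Q+\sigma z_Q$ vanishes on $S^0$, and it is zero by (2).
\end{proof}

In particular, $z_Q$ depends on $L$ only up to a nonzero scalar, and $\CH_0(S)=\Q$.

\section{Intersection numbers}\label{sec:int}

\subsection{Removing the exceptional classes}
Since $E_U$ is contracted to a point, $E_U|_{E_U}$ is a negative multiple of the hyperplane class. Put $A^0=\Q$, and for $i\ge1$ put
\[
A^i=A^i(V)=\{\alpha\in\CH^i(Y):\ \alpha|_{E_U}=0\text{ for all }U\in\Sigma\}.
\]
Then $A$ is a subring containing $\lambda$. We have $A^m=\CH^m(Y)$, and
\begin{equation}\label{eq:split}
\CH^i(Y)=A^i\oplus\bigoplus_{U\in\Sigma}\Q E_U^i\quad(1\le i\le m-1),\qquad A^{>0}\cdot E_U=0.
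\end{equation}
With $E=\bigsqcup E_U$, there is an exact sequence \cite[Example 1.8.1]{Ful}
\begin{equation}\label{eq:blowup}
\CH_*(E)\to\CH_*(Y)\oplus\CH_*(\Sigma)\to\CH_*(S)\to0.
\end{equation}
It shows that $\pi_*:A^i\to\CH^i(S)$ is an isomorphism. We use this to regard cycles on $S$ as elements of $A$.

Three facts will be used repeatedly. For $i<m$, an element of $A^i$ is determined by its restriction to $S\setminus\Sigma$. The class in $A$ of a subvariety $B\subset S$ is supported on $\pi^{-1}(B)$. If $\dim I\le m-2$, restriction to $Y_I$ maps $A(V)$ into $A(V_I)$.

\subsection{Deligne--Lusztig divisors}
For a line $x\subset V$ let $d_x=[S_x]\in A^1$. For a subspace $I\subset W$ with basis $x_1,\dots,x_j$ put $e_I=d_{x_1}\cdots d_{x_j}$.

\begin{lemma}\label{lem:relations}
The following hold in $A$.
\begin{enumerate}
\item The class $e_I$ does not depend on the basis. It equals $[S_I]$ if $I\ne W$, and $\int e_W>0$.
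\item We have $d_x^2=-\frac{q-1}2\lambda d_x$.
\item There are constants $\gamma_j>0$ such that, for $I\subset W$ of dimension $j$,
\[
\lambda e_I=\gamma_j\sum_{I\subset I'\subset W,\ \dim I'=j+1}e_{I'}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Near a point of $S_I\setminus\Sigma$, use the chart \eqref{eq:chart} for a rational Lagrangian transverse to that point, with a complement containing $I$. For $x\in I$ the divisor $S_x$ is given by $Zx=0$, and
\begin{equation}\label{eq:local}
\Phi(Zx)-Zx=v(x)\,v.
\end{equation}
So $S_x$ is open and closed in the hyperplane section $v(x)=0$.

(1) It follows that the $S_{x_i}$ meet transversally along $S_I$ outside $\Sigma$. This proves the claim for $I\ne W$. If $W=J\oplus x$, then $\int e_W$ is the degree of $d_x$ on the curve $Y_J$. For $U\supset x$ the divisor $Y_x$ meets $E_U$ in a hyperplane, so $d_x=Y_x+\sum_{U\supset x}b_UE_U$ with $b_U>0$. The curve $Y_J$ lies in none of these divisors and meets $E_W$. Hence the degree is positive. It is independent of the basis by the symmetry under $\GL(W)$, and it determines $e_W$ because $A^m=\Q$.

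(2) Let $\cU'$ be the tautological bundle of rank $m-1$, and let $\mathcal I$ be the ideal of $S_x$. By \eqref{eq:local}, $Zx\equiv-v(x)v$ modulo $\mathcal I^2$. Therefore pairing with $x$ induces an isomorphism $\cU/\cU'\cong\mathcal I/\mathcal I^2$ on $S_x\setminus\Sigma$. Outside $\Sigma$ the line bundles $\cU/\cU'$ and $\Phi^*\cU/\cU'$ are dual, so there
\[
2c_1(\cU/\cU')=c_1(\cU)-c_1(\Phi^*\cU)=(q-1)\lambda.
\]
Suppose $m\ge3$. Then the restriction of $d_x+\frac{q-1}2\lambda$ to $Y_x$ lies in $A^1(V_x)$ and vanishes away from the exceptional divisors. So it is zero, which proves (2). For $m=2$, add a hyperbolic plane to $V$ and restrict the relation from the resulting threefold. By the transversality above, $d_x$ restricts to $d_x$.

(3) The determinant of $\cU\to V/W$ is a section of $\det\cU^\vee$. By Lemma \ref{lem:rational}, it vanishes exactly on the $S_x$ with $x\subset W$. By symmetry, $\lambda=\mu\sum_{x\subset W}d_x$ for some $\mu>0$. Multiply by $e_I$ and apply (2) to the $(q^j-1)/(q-1)$ lines of $I$. This gives
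\[
\Bigl(1+\mu\frac{q^j-1}2\Bigr)\lambda e_I=\mu q^j\sum_{I'}e_{I'}.\qedhere
\]
\end{proof}

\subsection{The self-intersection of $z_Q$}
Let $Q$ have rank $2r$ and radical $R$. Choose an orthogonal decomposition $W=W_1\oplus\dots\oplus W_r\oplus R$ with $\dim W_i=2$, and write $Q=Q_1+\dots+Q_r$ accordingly. Take for $L$ the intersection of the hyperplanes chosen for the rank two forms $Q_i$. These hyperplanes are transverse, and $\psi(-Q(Z))=\prod_i\psi(-Q_i(Z))$. By Corollary \ref{cor:bound}(2),
\begin{equation}\label{eq:product}
z_Q=z_{Q_1}\cdots z_{Q_r}.
\end{equation}

\begin{proposition}\label{prop:sign}
The number $\epsilon_Q=\int z_Q\bar z_Qe_R$ satisfies $(-1)^r\epsilon_Q>0$.
\end{proposition}
\begin{proof}
The case $r=0$ is Lemma \ref{lem:relations}(1). Assume $r\ge1$.

\emph{Step 1: $m=2$.} The class $z_Q$ is nonzero in cohomology by Lemma \ref{lem:gauss}. Being a divisor class, it is numerically nonzero. It is orthogonal to $\lambda$, since $N$ fixes $\lambda$ and acts on $z_Q$ by a nontrivial character. As $\lambda^2>0$, the Hodge index theorem, applied to the real and imaginary parts of $z_Q$, gives $\int z_Q\bar z_Q<0$.

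\emph{Step 2: $R=0$.} Since $S$ is a rational homology manifold, cycles on it have cohomology classes. Their pullbacks to $Y$ are the corresponding classes in $A$: they have the right pushforward, and in positive degree they vanish on the $E_U$. So $\epsilon_Q$ is a cup product on $S$.

As $Q$ is nondegenerate, the characters $\psi\circ(\pm Q)$ do not occur in the homology of $S\setminus S^0$. Hence the maps
\[
H_c^*(S^0)_{\pm Q}\to H^*(S)_{\pm Q}\to H^*(S^0)_{\pm Q}
\]
are isomorphisms. By Lemma \ref{lem:gauss} and duality, the outer groups are unchanged when $S^0$ is replaced by $T$. Thus the pullbacks of $z_{\pm Q}$ to $T$ lift uniquely to $H_c^{2r}(T)_{\pm Q}$, and the cup product of the two lifts is $2\epsilon_Q$.

Let $T_i$ be the surface \eqref{eq:chart} attached to $W_i$, and let $\epsilon_i<0$ be the number obtained in Step 1 for $(W_i,Q|_{W_i})$. Taking the diagonal blocks of $Z$ defines a finite \'etale map $f:T\to\prod_iT_i$. The cycle $z_{\pm Q}$ on $T$ is the pullback of the exterior product of the corresponding cycles on the $T_i$. By uniqueness, the same holds for the compactly supported lifts. The K\"unneth formula gives
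\[
2\epsilon_Q=\deg(f)\prod_{i=1}^r(2\epsilon_i),
\]
which has sign $(-1)^r$.

\emph{Step 3: the general case.} We have $\epsilon_Q=\int_{Y_R}z_Q\bar z_Q$. The restriction $A^r(V)\to A^r(V_R)$ is $N$-equivariant, and both $Q$-eigenspaces are lines. By Step 2, it suffices to find a class in $A^r(V)_\C$ whose restriction has nonzero $Q$-component.

Write $W=W'\oplus R$ and dually $W^*=W'^*\oplus R^*$. Use the chart for the Lagrangian $\widetilde W=W'\oplus R^*$, with complement $W'^*\oplus R$. In this chart $S_R$ is the locus $Z\in\Sym^2W'_k$, which is the open piece for $(V_R,W')$. Extend $Q'=Q|_{W'}$ to a form $\widetilde Q$ on $\widetilde W$ with radical $R^*$. Outside $\Sigma$, the cycle $z_{\widetilde Q}$ meets $S_R$ transversally in this chart, with intersection $z_{Q'}$. By Corollary \ref{cor:bound}(2), $z_{\widetilde Q}$ is the required class.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

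\subsection{A basis and its signs}
Write $A_Q$ for $(A_\C)_Q$.

\begin{theorem}\label{thm:basis}
Let $Q$ have rank $2r$, and let its radical $R$ have dimension $d$. The classes $z_Qe_I$, for $I\subset R$, form a basis of $A_Q$. For $j\le d/2$, the hermitian form
\[
(\alpha,\beta)\longmapsto\int\alpha\bar\beta\lambda^{d-2j}
\]
on $A_Q^{r+j}$ is nondegenerate. It is definite of sign $(-1)^{r+j}$ on the orthogonal complement of $\lambda A_Q^{r+j-1}$.
\end{theorem}
\begin{proof}
Let $M_j$ be the space of complex functions on the $j$-dimensional subspaces of $R$, with its standard inner product $\langle\ ,\ \rangle$. Define $\mathsf u:M_j\to M_{j+1}$ by $(\mathsf uf)(I')=\sum_{I\subset I'}f(I)$, and let $\mathsf u^*$ be its adjoint. Put
\[
\iota:M_j\to A_Q^{r+j},\qquad \iota f=z_Q\sum_If(I)e_I.
\]
If $x\subset W$ is not in $R$, then $z_Qd_x=0$ by Corollary \ref{cor:bound}(3). Lemma \ref{lem:relations}(3) therefore gives
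\begin{equation}\label{eq:up}
\lambda\cdot\iota f=\gamma_j\,\iota(\mathsf uf)\qquad(f\in M_j).
\end{equation}
For $j\le d/2$ let $B_j(f,g)=\int\iota f\cdot\overline{\iota g}\cdot\lambda^{d-2j}$.

Let $I,J\subset R$ have dimension $j$, and put $t=\dim(I\cap J)$. Lemma \ref{lem:relations} gives
\[
e_Ie_J=\Bigl(-\frac{q-1}2\lambda\Bigr)^te_{I+J}.
\]
By \eqref{eq:up}, $\lambda^{d-2j+t}z_Qe_{I+J}$ is a positive multiple of $z_Qe_R$. Hence
\[
\int z_Qe_I\cdot\bar z_Qe_J\cdot\lambda^{d-2j}=(-1)^tc_t\,\epsilon_Q,
\]
where $c_t>0$ depends on $I$ and $J$ only through $j$ and $t$.

There are unique numbers $a_0,\dots,a_j$ with $(-1)^tc_t=\sum_{s}a_s\binom ts_q$ for $0\le t\le j$. By $q$-binomial inversion,
\[
a_j=(-1)^j\sum_{t=0}^jq^{\binom{j-t}2}\binom jt_qc_t,
\]
so $(-1)^ja_j>0$. Since $\binom ts_q$ counts the $s$-dimensional subspaces of $I\cap J$,
\[
B_j(f,g)=\epsilon_Q\sum_{s=0}^ja_s\sum_{K\subset R,\ \dim K=s}\Bigl(\sum_{I\supset K}f(I)\Bigr)\overline{\Bigl(\sum_{J\supset K}g(J)\Bigr)}.
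\]
If $\mathsf u^*f=0$, then $\sum_{I\supset K}f(I)=0$ whenever $\dim K<j$. For such $f$ and any $g$ we obtain
\begin{equation}\label{eq:harmonic}
B_j(f,g)=\epsilon_Qa_j\langle f,g\rangle.
\end{equation}

By \eqref{eq:harmonic}, the decomposition $M_j=\ker\mathsf u^*\oplus\mathsf uM_{j-1}$ is orthogonal for $B_j$. By Proposition \ref{prop:sign}, $B_j$ is definite of sign $(-1)^{r+j}$ on the first summand. By \eqref{eq:up}, $B_j(\mathsf uf,\mathsf ug)=\gamma_{j-1}^{-2}B_{j-1}(f,g)$. Induction on $j$ shows that $B_j$ is nondegenerate.

In particular, $\iota$ and $\lambda^{d-2j}\iota$ are injective on $M_j$. The image of the latter lies in $\iota M_{d-j}$. Since $\dim M_j=\dim M_{d-j}=\binom dj_q$, Corollary \ref{cor:bound}(1) shows that $\iota$ is bijective in degrees $j$ and $d-j$. All assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) The spaces $A_Q$ and $A_{Q'}$ are orthogonal for the intersection pairing unless $Q'=-Q$. By Theorem \ref{thm:basis} and \eqref{eq:split}, the intersection pairing on $\CH^*(Y)$ is therefore perfect. So rational and numerical equivalence agree, and the cycle class maps are injective.

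By Corollary \ref{cor:bound} and the analogue of \eqref{eq:blowup} in homology, all homology of $Y$ is algebraic. This gives surjectivity and the vanishing in odd degrees.

By Theorem \ref{thm:basis}, \eqref{eq:split} and \eqref{eq:product}, the ring is generated by the $E_U$, the $Y_x$, and the strict transforms of the divisors $\overline{C_{L,c}}$ for forms of rank two. The isotropic hyperplanes of such a form are defined over $\F_{q^2}$, so these divisors are as well.

(2) The Deligne--Lusztig classes are fixed by $\sigma$. By Corollary \ref{cor:bound}(4), their span contains $A_Q$ for every split $Q$, and it also contains the $E_U^i$. For nonsplit $Q$, $\sigma$ acts by $-1$ on the basis $z_Qe_I$ of $A_Q$. This proves the decomposition. There are $\binom m{2r}_q|\GL_{2r}(\kappa)|/|\mathrm O_{2r}^-(\kappa)|$ nonsplit forms of rank $2r$ on $W$, which gives the dimension formula. Its term $r=1$ is positive for $1\le i\le m-1$.

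(3) The $d_x$ with $x\subset W$ form a basis of the $N$-invariants in $A^1$, and $\GL(W)$ permutes them transitively. So the $\Sp(V)$-invariants in $A^1$ are spanned by $\lambda$. This proves the assertion about invariant classes.

Write $H=a\lambda-\sum b_UE_U$. Ampleness gives $H\lambda^{m-1}>0$, so $a>0$; restricting to $E_U$ gives $b_U>0$. For $i\le m/2$ let $\beta_i(\alpha)=\int\alpha^2H^{m-2i}$ on $\CH^i(Y)$. Put $n_i=\dim\CH^i(Y)$ and $n_{-1}=0$. We claim that $\beta_i$ is nondegenerate, with signature
\begin{equation}\label{eq:signature}
\operatorname{sign}\beta_i=\sum_{j=0}^i(-1)^j(n_j-n_{j-1}).
\end{equation}
For $i=0$ this is $H^m>0$. Theorem \ref{thm:basis} gives the corresponding statement for $(A,\lambda)$.

For $i\ge1$, the decomposition \eqref{eq:split} is orthogonal for $\beta_i$. The class $H$ acts on $A^i$ as $a\lambda$, and
\[
\beta_i(E_U^i)=b_U^{m-2i}\int(-E_U)^m<0.
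\]
Passing from $A$ to $\CH^*(Y)$ thus lowers the left side of \eqref{eq:signature} by $|\Sigma|$. It lowers the right side by the same amount, through the term $j=1$. This proves the claim.

Finally, $\beta_i$ is the orthogonal sum of $\beta_{i-1}$, carried by $H\cdot\CH^{i-1}(Y)$, and its restriction to the kernel of $H^{m-2i+1}$. This kernel has dimension $n_i-n_{i-1}$. By \eqref{eq:signature} its signature is $(-1)^i(n_i-n_{i-1})$, so $\beta_i$ is definite on it with the stated sign. \qed

\section{Application to special cycles}

\begin{proof}[Proof of Theorem \ref{thm:special}]
We use the description of the points of $\cN_\Lambda$ in \cite[\S\S3.2--3.4]{HLSY}. The exceptional divisor attached to a vertex lattice $\Lambda_0$ of type $0$ misses $\cN_\Lambda$ unless $\Lambda\subset\Lambda_0$. In that case it meets $\cN_\Lambda$ in $E_{\Lambda_0/\Lambda}$, and every $E_U$ arises in this way.

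If $x\notin\Lambda^\sharp$, then $\cZ(x)$ misses $\cN_\Lambda$. If $x\in\Lambda^\sharp$ has nonzero image $\bar x\in V$, then $\cZ(x)$ restricts to an effective divisor with support $\pi^{-1}(S_{\bar x})$. This is a positive multiple of $Y_{\bar x}$ plus a combination of the $E_U$.

The restrictions considered so far lie in $\CH^1(Y)^+$, and their span contains all $E_U$ and all $d_{\bar x}$. By Lemma \ref{lem:relations}(1), applied to every rational Lagrangian, the ring they generate contains all Deligne--Lusztig classes. So it is $\CH^*(Y)^+$.

It remains to treat $0\ne x\in\Lambda$. By \cite[\S4.3]{HLSY}, the class $[\mathcal O_{\cN_\Lambda}\otimes^{\mathbb L}\mathcal O_{\cZ(x)}]$ in the Grothendieck group of $\cN_\Lambda$ is invariant under translation of $x$ by $\Lambda$. Hence the restriction of $\cZ(x)$ in $\CH^1(Y)$ is the same for all such $x$. It is therefore fixed by the stabilizer of $\Lambda$ in $\mathrm U(\mathbb V)$, which maps onto $\Sp(V)$. So it lies in the span of $\lambda$ and the $E_U$, and thus in $\CH^1(Y)^+$.

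The intersection pairing is perfect and $\sigma$-invariant, so the orthogonal complement of $\CH^*(Y)^+$ is $\CH^*(Y)^-$. This proves the remaining assertions.
\end{proof}

\end{document}
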